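\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{An elementary proof that $\Sp^2\times\Sp^{d-3}$ has a balanced triangulation with $4d$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Zheng constructed a balanced triangulation of $\Sp^2\times\Sp^{d-3}$ with $4d$ vertices, and identified its homeomorphism type through homology computations and a theorem of Kreck. We list the facets of their complex and show directly that it is the double of $\D^2\times\Sp^{d-3}$. The proof uses only linear algebra and basic topology, and it is the same for all $d\geq 3$. We also show that their centrally symmetric triangulation with $2d+2$ vertices is the same double.
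\end{abstract}

\section{Introduction}

How few vertices can a triangulation of a given manifold have? And once a small complex has been written down, how can one tell which manifold it is? Both questions are already difficult for products of two spheres. This paper is about the second one.

Brehm and K\"uhnel \cite{BK} proved that a combinatorial triangulation of $\Sp^i\times\Sp^j$ with $1\leq i\leq j$ needs at least $i+2j+4$ vertices. K\"uhnel \cite{Ku} attained this bound for $i=1$ and odd $j$. For all $i$ and $j$, Klee and Novik \cite{KN1} found a centrally symmetric triangulation with $2i+2j+4$ vertices inside the boundary of a cross-polytope.

Less is known for \emph{balanced} triangulations, whose vertices can be properly colored with as many colors as a facet has vertices. For $\Sp^1\times\Sp^{d-2}$ the minimum number of vertices is $3d$ or $3d+2$, according as $d$ is odd or even, by work of Klee and Novik \cite{KN2} and Zheng \cite{Zh}. The main theorem of Wang and Zheng \cite[Theorem 4.5]{WZ} states that $\Sp^2\times\Sp^{d-3}$ has a balanced triangulation with $4d$ vertices for every $d\geq3$. They assemble a complex from cross-polytopes by modified connected sums and a handle addition. They then compute its fundamental group and homology with the help of \cite{KN1}, and apply Kreck's characterization of sphere products among hypersurfaces of a sphere \cite{Kr}. The cases $d=3,4$ need separate treatment. We know of no other proof.

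Here we construct the homeomorphism directly. The complex consists of two caps joined by a neck. Each cap is $\D^2\times\Sp^{d-3}$, as a linear flow shows. Our main observation is that the neck, once unrolled, is part of the standard staircase triangulation of a cylinder. In the resulting coordinates a single formula shows that the neck is a collar joining the two caps without a twist. No homology or classification theorem is needed, and the only topological result we quote in this proof is invariance of domain.

The complex and its division into caps and neck are due to Wang and Zheng. The complex $B$ below is $\mathcal B(1,d)$ of \cite{KN1}, and its boundary goes back to K\"uhnel and Lassmann \cite{KL}. Klee and Novik remark that a collapsing argument exhibits the cap as a disc bundle. Our treatment of the cap instead adapts the method of Galashin, Karp and Lam \cite[Sections 2 and 3]{GKL}, who apply the exponential of a signed cyclic shift to the totally nonnegative Grassmannian. That flows of this kind do not create sign changes is well known; see \cite{MS}. Staircase triangulations are classical.

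Section 2 fixes notation and describes the cap. Section 3 proves the main theorem. Section 4, which is not needed for the main theorem, treats the centrally symmetric triangulation of \cite{WZ}.

\section{Preliminaries}

We do not distinguish between a simplicial complex and its geometric realization. A $(d-1)$-dimensional complex is \emph{balanced} if its graph has a proper coloring with $d$ colors. A complex is \emph{centrally symmetric}, or \emph{cs}, if it has a simplicial involution that fixes no non-empty face. For pure complexes $\Gamma\subseteq\Delta$ of equal dimension, $\overline{\Delta\setminus\Gamma}$ is the complex generated by the facets of $\Delta$ that are not in $\Gamma$.

The \emph{double} of a compact manifold $M$ consists of two copies of $M$ glued by the identity of $\partial M$. Up to homeomorphism it is
\[
\partial(M\times[0,1])=(M\times\{0,1\})\cup(\partial M\times[0,1]).
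\]
The double of $\D^2\times\Sp^{d-3}$ is $\Sp^2\times\Sp^{d-3}$.

Throughout, $d\geq3$. Let $P$ be the boundary of the $d$-cross-polytope, with vertices $a_k$ for $k\in\Z/2d$, labeled so that $a_k$ and $a_{k+d}$ are antipodal. Let $B\subset P$ be generated by the $2d$ facets $\{a_k,a_{k+1},\dots,a_{k+d-1}\}$, and put
\[
E=\overline{P\setminus B}.
\]
Thus $E$ is the complement of the interior of $B$ in the sphere $P$, and $B\cap E$ is the frontier of $B$.

\begin{lemma}\label{lm:cap}
The complex $E$ is homeomorphic to $\D^2\times\Sp^{d-3}$, and $\partial E=B\cap E$.
\end{lemma}

\begin{proof}
Let $V\cong\R^d$ be the Euclidean space of real sequences $(v_k)_{k\in\Z}$ with $v_{k+d}=-v_k$. Identify $P$ with the sphere of rays in $V$ by sending $\sum\lambda_ka_k$ to $v_k=\lambda_k-\lambda_{k+d}$. Then $v\in B$ if and only if $v$ has $d$ consecutive nonnegative entries. In fact $d-1$ such entries suffice, because one of $v_k$ and $v_{k+d}$ is always nonnegative. Let $X$ be the shift $(Xv)_k=v_{k-1}$, and let $\phi_t=e^{tX}$ act on rays. We first show that
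\begin{equation}\label{eq:inward}
\phi_t(B)\subseteq\inter B\qquad\text{for }t>0.
\end{equation}
If $v$ has $d$ consecutive nonnegative entries and $\delta>0$, then $v+\delta Xv$ has at least $d-1$. Hence $\phi_t=\lim_{j\to\infty}(I+tX/j)^j$ maps $B$ into $B$ for $t\geq0$. Being a homeomorphism, it also maps $\inter B$ into $\inter B$. So if $v\in B$ and $\phi_t(v)\notin\inter B$, then $\phi_s(v)$ stays in the frontier of $B$ for $0\leq s\leq t$. The frontier lies in the union of the coordinate hyperplanes, so one of the analytic functions $s\mapsto(e^{sX}v)_k$ vanishes identically. Its derivatives at $0$ are $v_k,v_{k-1},v_{k-2},\dots$, so $v=0$. This contradiction proves \eqref{eq:inward}.

The map $X$ is orthogonal, and its eigenvalues are the $d$ roots of $\omega^d=-1$. The two with largest real part belong to the plane $L$ of sequences $c\sin(\pi(k-\theta)/d)$. Write $v=v'+v''$ with $v'\in L$ and $v''\in L^\perp$, and let $\rho(v)=|v'|/|v''|\in[0,\infty]$. On the real eigenspace belonging to $\omega,\bar\omega$, the map $e^{tX}$ multiplies lengths by $e^{t\operatorname{Re}\omega}$. Hence $\rho$ increases strictly from $0$ to $\infty$ along every orbit outside $L\cup L^\perp$. The rays of $L$ lie in $\inter B$, since they have $d-1$ consecutive positive entries. No ray of $L^\perp$ lies in $B$, since any $d$ consecutive entries are positive for some vector of $L$.

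Choose $\varepsilon>0$ so small that $U=\{\rho\leq\varepsilon\}$ misses $B$. Normalizing $|v''|=1$ shows that $U\cong\D^2\times\Sp^{d-3}$. The orbit of each $z\in\partial U$ reaches $B$ at a first time $r(z)>0$, and by \eqref{eq:inward} it lies in $\inter B$ at all later times. The sets $\{r<t\}=\{z:\phi_t(z)\in\inter B\}$ and $\{r>t\}=\{z:\phi_t(z)\notin B\}$ are open, so $r$ is continuous. Every point of $E\setminus U$ is $\phi_t(z)$ for a unique $z\in\partial U$ and $0<t\leq r(z)$. Thus $E$ is $U$ with the collar $(z,s)\mapsto\phi_{s\,r(z)}(z)$, $0\leq s\leq1$, attached to its boundary. The end $s=1$ of this collar is $B\cap E$.
\end{proof}

\section{A balanced triangulation of $\Sp^2\times\Sp^{d-3}$}

\subsection{Main construction}

\begin{definition}\label{def:main}
Take $4d$ vertices $a_k,b_k$, where $k\in\Z/2d$. Let $\Gamma$ be the complex whose facets are the sets
\[
\{c_k,c_{k+1},\dots,c_{k+d-1}\},\qquad c_j\in\{a_j,b_j\},
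\]
in which \emph{the first and last vertices have the same letter}. The map $f$ given by $a_k\mapsto b_{k+1}$ and $b_k\mapsto a_{k+1}$ is an automorphism of $\Gamma$. The facets that use only one letter generate $B$ and $f(B)$. Let $N$ be generated by the facets that use both letters, and put
\[
\Sigma=E\cup N\cup f(E).
\]
\end{definition}

All $4d$ vertices occur in $N$. Giving $a_k$ and $b_k$ the color $k\bmod d$ shows that $\Sigma$ is balanced. With $x_k=a_k$, $y_k=a_{k+d}$, $x_k'=b_k$ and $y_k'=b_{k+d}$ for $1\leq k\leq d$, it is the complex of \cite[Example 4.3]{WZ}.

\subsection{The homeomorphism type}

Define $\widetilde\Gamma$, $\widetilde B$ and $\widetilde N$ by the same rules, but with indices in $\Z$. The indices in a face differ by less than $d$, so two faces that agree modulo $2d$ are translates of each other by a multiple of $2d$. Hence $\Gamma$, $B$ and $N$ are the quotients of these three complexes by the translation $k\mapsto k+2d$.

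Let $e_k$ be the standard basis vectors of $\R^{d-1}$. We read the indices of these vectors, and of coordinates in $\R^{d-1}$, \emph{modulo $d-1$}. Put
\[
Q=\Big\{g\in\R^{d-1}:\sum_j|g_j|=1\Big\},\qquad F=\{g\in Q:\min_j g_j\geq0\},
\]
\[
A=\{g\in Q:\min_j g_j\leq0\leq\max_j g_j\}.
\]
So $Q$ is the boundary of a cross-polytope, $F$ is one of its facets, and $A$ is the union of the facets other than $\pm F$. The next lemma says that $\widetilde\Gamma$ is the staircase triangulation of $Q\times\R$.

\begin{lemma}\label{lm:stair}
The map that is linear on faces and sends $a_k\mapsto(e_k,k)$ and $b_k\mapsto(-e_k,k)$ is a homeomorphism $\widetilde\Gamma\to Q\times\R$. It takes $\widetilde B$ onto $F\times\R$ and $\widetilde N$ onto $A\times\R$.
\end{lemma}

\begin{proof}
In a facet of $\widetilde\Gamma$, only the first and last indices agree modulo $d-1$, and they carry the same letter. So nothing cancels, and the image lies in $Q\times\R$.

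Fix $g\in Q$, and choose a facet $G$ of $Q$ containing it. Let $c_j=a_j$ if $e_j\in G$, and $c_j=b_j$ otherwise. A point over $g$ in a facet with indices $k,\dots,k+d-1$ must put weight $|g_j|$ on $c_j$ for $k<j<k+d-1$. It may divide the remaining weight $|g_k|$ in any way between $c_k$ and $c_{k+d-1}$. The fiber over $g$ is therefore the union of the segments $[p_k,p_{k+1}]$, where
\[
p_k=\sum_{j=k}^{k+d-2}|g_j|\,c_j .
\]
If $g_k=0$, this segment is a point. Otherwise the $\R$-coordinate increases along it, by $(d-1)|g_k|$. Since the $\R$-coordinate of $p_k$ is within $d$ of $k$, the fiber maps bijectively onto $\{g\}\times\R$. Our map is thus a proper continuous bijection, and so a homeomorphism. We have also seen that the preimage of $G\times\R$ is the union of the facets $\{c_k,\dots,c_{k+d-1}\}$. This gives the last assertion.
\end{proof}

Since $F\cap A=\partial F$, it follows that $B$ is a $(d-1)$-manifold with boundary $B\cap N$. By invariance of domain, this boundary is also the frontier of $B$ in $P$. Hence
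\begin{equation}\label{eq:boundary}
\partial B=B\cap N=B\cap E=\partial E.
\end{equation}

\begin{lemma}\label{lm:neck}
There is a homeomorphism $N\to\partial B\times[0,1]$ that sends $p$ to $(p,0)$ and $f(p)$ to $(p,1)$ for every $p\in\partial B$.
\end{lemma}

\begin{proof}
Let $T$ be the cyclic shift $e_k\mapsto e_{k+1}$ of $\R^{d-1}$. In the coordinates of Lemma \ref{lm:stair}, we have $f(g,t)=(-Tg,t+1)$, and the translation by $2d$ is $(g,t)\mapsto(T^{2d}g,t+2d)$.

Let $\mathbf 1=(1,\dots,1)$, and let $S$ be the sphere of rays in the hyperplane $H=\mathbf 1^\perp$. For $g\in A$, let $[g]\in S$ be the ray through the orthogonal projection of $g$ to $H$, and let $s(g)=\sum_j\max(-g_j,0)$. For nonzero $h\in H$, the points of $A$ over the ray of $h$ are the normalizations of $h-\lambda\mathbf 1$ with $\min_j h_j\leq\lambda\leq\max_j h_j$. As $\lambda$ runs through this interval, $s$ increases strictly from $0$ to $1$. So $g\mapsto([g],s(g))$ is a homeomorphism $A\to S\times[0,1]$. The end $s=0$ is $\partial F$, and the end $s=1$ is $-\partial F$.

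For $0\leq s\leq1$, the map $M_s=(1-s)I-sT$ is invertible on $H$. Indeed, $T$ is an isometry, so $M_sh=0$ with $h\neq0$ would force $s=1/2$ and $Th=h$, which is impossible in $H$. Therefore
\[
\Psi(g,t)=\big(M_s^{-1}[g],\;t-s,\;s\big),\qquad s=s(g),
\]
is a homeomorphism $A\times\R\to S\times\R\times[0,1]$. Since $M_0=I$ and $M_1=-T$, every $p=(g,t)\in\partial F\times\R$ satisfies
\[
\Psi(p)=([g],t,0)\qquad\text{and}\qquad\Psi(f(p))=([g],t,1).
\]
Identify $S\times\R$ with $\partial\widetilde B=\partial F\times\R$ by the first of these equations. As $M_s$ commutes with $T$ and $s(Tg)=s(g)$, the map $\Psi\colon\widetilde N\to\partial\widetilde B\times[0,1]$ commutes with the translation by $2d$. It descends to the required homeomorphism.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{WZ}}]\label{thm:main}
For every $d\geq3$, the complex $\Sigma$ is a balanced triangulation of $\Sp^2\times\Sp^{d-3}$ with $4d$ vertices.
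\end{theorem}

\begin{proof}
Only the homeomorphism type remains to be found. A face of $N$ that uses only the letter $a$ lies in $B$, so $E\cap N=\partial E$ by \eqref{eq:boundary}. Applying $f$ gives $f(E)\cap N=f(\partial E)$. The caps $E$ and $f(E)$ are disjoint. For $p\in E$, send $p$ to $(p,0)$ and $f(p)$ to $(p,1)$, and on $N$ use Lemma \ref{lm:neck}. These maps fit together to a homeomorphism $\Sigma\to\partial(E\times[0,1])$. By Lemma \ref{lm:cap}, this double is $\Sp^2\times\Sp^{d-3}$.
\end{proof}

\begin{remark}
It is essential that Lemma \ref{lm:neck} specifies both ends of the collar. For $d\geq5$, a different gluing of the caps gives the nontrivial $\Sp^{d-3}$-bundle over $\Sp^2$, which is simply connected and has the same homology as the product. Kreck's theorem excludes this bundle by assuming an embedding in $\Sp^d$. Our proof needs no such embedding.
\end{remark}

\section{The cs triangulation of $\Sp^2\times\Sp^{d-3}$}

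Lemma \ref{lm:cap} also identifies the other complex of Wang and Zheng. In this section we use two standard facts. First, a shellable proper subcomplex of $P$ of dimension $d-1$ is a PL ball \cite{DK}. Second, the closure of the complement of a PL ball in a PL sphere of the same dimension is a ball with the same boundary \cite[Corollary 3.13]{RS}.

Write $x_j=a_j$ and $y_j=a_{j+d}$ for $1\leq j\leq d$, and read the indices of $x$ and $y$ modulo $d$. An \emph{arc} is a set of cyclically consecutive elements of $\Z/d$, possibly empty or all of $\Z/d$. For an arc $Y$, let $\tau(Y)$ be the facet of $P$ consisting of the $y_j$ with $j\in Y$ and the $x_j$ with $j\notin Y$. Put $m=\lfloor d/2\rfloor$.

\begin{definition}[{\cite[Definition 3.5]{WZ}}]
If $d$ is odd, let $\mathcal A_1$ consist of the arcs of size at most $m+1$. If $d$ is even, let it consist of the arcs of size at most $m$ and the arcs $[k,k+m]$ with $m\leq k<2m$. Let $\mathcal A_2$ consist of the complements of the arcs in $\mathcal A_1$, and let $B_i$ be generated by the facets $\tau(Y)$ with $Y\in\mathcal A_i$. For a new pair of antipodal vertices $\pm u$, put $D_1=B_1*\{u\}$ and $D_2=B_2*\{-u\}$.
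\end{definition}

\begin{lemma}\label{lm:balls}
The complexes $B_1$ and $B_2=-B_1$ are PL balls, and some automorphism of $P$ takes $B$ to $Z=B_1\cap B_2$.
\end{lemma}

\begin{proof}
Order $\mathcal A_1$ by size, and let $Y=[k,l]\in\mathcal A_1$ be non-empty. A face of $\tau(Y)$ that omits $y_k$ or $y_l$ lies in an earlier facet, obtained by shortening $Y$. Suppose that an earlier arc $Y'$ contained both $k$ and $l$. It cannot contain $Y$, so it contains the arc $[l,k]$ going the other way around, and $d+2\leq|Y|+|Y'|\leq2m+2$. This forces $d=2m$, $Y=[k,k+m]$ and $Y'=[k+m,k+2m]$, but these arcs are not both in $\mathcal A_1$. So the new faces of $\tau(Y)$ are exactly those containing $\{y_k,y_l\}$, and our order is a shelling.

Next, $Z$ is generated by the $\tau(Y)$ with $Y\in\mathcal A_1\cap\mathcal A_2$. To see this, let $Y_1\in\mathcal A_1\setminus\mathcal A_2$ and $Y_2\in\mathcal A_2\setminus\mathcal A_1$, so that $|Y_1|<m<|Y_2|$. If $Y_1\cap Y_2$ is an arc, enlarge it inside $Y_2$ to an arc $Y$ of size $m$. If not, then $Y_1\cup Y_2=\Z/d$, and we enlarge $Y_1$ to an arc $Y$ of size $m$. In both cases $Y\in\mathcal A_1\cap\mathcal A_2$ and $\tau(Y)\supseteq\tau(Y_1)\cap\tau(Y_2)$.

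Finally, start from the arc $[m,2m-1]$, and alternately add an element on the right and delete one on the left, for $d$ steps in all. Each element of $\Z/d$ is switched exactly once. The arcs visited and their complements make up $\mathcal A_1\cap\mathcal A_2$. List the vertices of the starting facet as $w_1,\dots,w_d$, in the order in which they are replaced. Then $a_j\mapsto w_j$, $a_{j+d}\mapsto-w_j$ takes $B$ to $Z$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{WZ}}]
The complex $\partial(D_1\cup D_2)$ is a cs triangulation of $\Sp^2\times\Sp^{d-3}$ with $2d+2$ vertices.
\end{theorem}

\begin{proof}
Put $E_i=\overline{\partial D_i\setminus Z}$. Since $D_1\cap D_2=Z$, we have $\partial(D_1\cup D_2)=E_1\cup E_2$. The sphere $\partial D_1$ is the union of $B_1$ and the cone $\partial B_1*\{u\}$. This cone and $\overline{P\setminus B_1}$ are balls with the same boundary, so the identity of $B_1$ extends to a homeomorphism $\partial D_1\to P$. It takes $E_1$ to $\overline{P\setminus Z}$ and fixes $E_1\cap Z=\partial Z$ pointwise. The same holds for $E_2$, and $E_1\cap E_2=\partial Z$. Hence $\partial(D_1\cup D_2)$ is the double of $\overline{P\setminus Z}\cong E$, which is $\Sp^2\times\Sp^{d-3}$ by Lemma \ref{lm:cap}.

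The complex contains $\pm u$ and all $2d$ vertices of $P$, which lie in $\partial Z$. It is cs because it is invariant under the antipodal map of the $(d+1)$-cross-polytope on these vertices.
\end{proof}

The staircase description in Lemma \ref{lm:stair} depends on $B$ being a thickened circle, and we do not know an analogue for higher-dimensional spheres. This leaves the following form of a question raised in \cite{WZ}.

\begin{problem}
Is there a constant $C$ such that $\Sp^i\times\Sp^{d-i-1}$ has a balanced triangulation with at most $Cd$ vertices for all $i$ and $d$?
\end{problem}

\end{document}
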